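\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}
\title{The $j$-multiplicity of edge ideals by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $m$-uniform hypergraph with $c$ components, each properly connected. Alilooee, Soprunov and Validashti proved that the $j$-multiplicity of its edge ideal, if nonzero, is $m^c$ times the multiplicity of its edge subring. We derive this from the definitions, by means of two inclusions between finite sets of monomials and a count of generators and relations in an abelian group. We also obtain their product formula for the $j$-multiplicity from a bijection.
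\end{abstract}

\maketitle

\section{Introduction}

The $j$-multiplicity of Achilles and Manaresi \cite{AM} takes the place of the Hilbert-Samuel multiplicity for ideals of infinite colength. For monomial ideals, Jeffries and Monta\~no \cite{JM} identified it with a volume. For ideals generated in a single degree, it has been compared with the multiplicity of the special fiber ring by several authors, among them Jeffries, Monta\~no and Varbaro \cite{JMV} and Kustin, Polini and Ulrich \cite{KPU}. Alilooee, Soprunov and Validashti \cite[Theorems 7.2 and 7.5]{ASV} made the comparison explicit for edge ideals: if $G$ is an $m$-uniform hypergraph with $c$ components, each properly connected, and $j(I(G))\neq0$, then
\begin{equation}\label{e:main}
j(I(G))=m^c\,e(k[G]).
\end{equation}
They also showed that the $j$-multiplicity is multiplicative for sums of monomial ideals in disjoint sets of variables \cite[Theorem 4.6]{ASV}.

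The proof of \eqref{e:main} in \cite{ASV} uses the associativity formula, as in \cite[Theorem 3.1]{JMV}, to reduce to a length over a localization of the Rees algebra. For $c=1$ this length is found with the help of the analytic spread and a rank theorem of Bj\"orner and Karlander \cite{BK}. The general case then follows from multiplicativity, which rests on the volume theorem of \cite{JM} and an integral formula for free sums of co-convex bodies. A direct computation of the length for $c>1$ is sketched as well.

We give an elementary proof that treats all $c$ at once. Let $I$ be generated by a set $E$ of monomials of one degree, and let $L\subset\Z^n$ be the lattice spanned by their exponents. When $L$ has finite index, we pick a monomial of least degree in each coset. We then compare the monomials counted by $j(I)$ with those obtained from our representatives by multiplying by elements of $E$. Each of these two sets is carried into the other on multiplication by a fixed monomial, and this gives $j(I)=[\Z^n:L]\,e(k[E])$ (Theorem~\ref{T:index}). For the hypergraphs above, $\Z^n/L\simeq(\Z/m\Z)^c$, which proves \eqref{e:main} (Theorem~\ref{T:main}). Multiplicativity comes from a separate short argument (Theorem~\ref{T:product}), which supplies the algebraic proof asked for in \cite[Remark 4.7]{ASV}. Apart from the definitions of the two multiplicities, the only theorem we quote is that the dimension of an affine domain is its transcendence degree.

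What we offer is the proofs rather than the statements. Theorem~\ref{T:index} is the monomial case of a formula in \cite[Corollary 3.8 and Theorem 5.3]{KPU} involving the degree of a rational map. The short derivation given there depends on generic freeness and on the length formula for $j(I)$ in terms of general elements, neither of which is needed here. Monomials are also counted from above and below in \cite{JM}, through integral closures and Ehrhart theory. The device of trapping a set between two translates of another is familiar from Khovanskii's work on sumsets \cite{Kh}. Our computation of $\Z^n/L$ uses the pivot equivalence of \cite{BK}, as does \cite{ASV}, and for $c=1$ it is close to a birationality criterion of Simis and Villarreal \cite[Proposition 2.3]{SV}. The bijection in Theorem~\ref{T:product} comes from the monomial case of a decomposition of H\`a, Trung and Trung \cite[Proposition 3.2]{HTT}.

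In Section~\ref{S:j} we express the $j$-multiplicity as a count of monomials. In Section~\ref{S:sums}, which is not used afterwards, we prove multiplicativity. Section~\ref{S:lattices} contains the two inclusions, and Section~\ref{S:edge} the proof of \eqref{e:main}.

\section{The $j$-multiplicity}\label{S:j}

Let $k$ be any field, let $n\geq1$, and let $R=k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, with maximal ideal $\m$. The $j$-multiplicity of an ideal $I\subset R$ is
$$
j(I)=\lim_{t\to\infty}\frac{(n-1)!}{t^{n-1}}\,\lambda\big(\Gamma_\m(I^t/I^{t+1})\big),
$$
where $\lambda$ is length and $\Gamma_\m(M)$ consists of the elements of $M$ killed by a power of $\m$.

Suppose $I$ is a monomial ideal. Let $T_t=T_t(I)$ be the set of monomials $u\in I^t\setminus I^{t+1}$ such that $\m^Nu\subset I^{t+1}$ for some $N$. The last condition holds exactly when every variable has a power that multiplies $u$ into $I^{t+1}$. The finite length module
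$$
\Gamma_\m(I^t/I^{t+1})=\big(I^t\cap(I^{t+1}:\m^\infty)\big)/I^{t+1}
$$
is a quotient of monomial ideals, with $k$-basis $T_t$. Hence $(n-1)!\,|T_t|/t^{n-1}\to j(I)$. The sets $T_t$ are pairwise disjoint. Writing $T_{\leq t}=T_0\cup\dots\cup T_t$ and summing, we get
\begin{equation}\label{e:T}
j(I)=\lim_{t\to\infty}\frac{n!}{t^n}\,|T_{\leq t}|.
\end{equation}
For sets of monomials $A$ and $B$, we write $AB=\{ab\mid a\in A,\ b\in B\}$.

\section{The $j$-multiplicity of monomial ideals and sums}\label{S:sums}

Put $H_I(z)=\sum_{t\geq0}|T_t(I)|z^t$. The ratio of $|T_t(I)|$ to $\binom{t+n-1}{n-1}$, the coefficient of $z^t$ in $(1-z)^{-n}$, tends to $j(I)$. Therefore
\begin{equation}\label{e:series}
j(I)=\lim_{z\to1^-}(1-z)^nH_I(z).
\end{equation}

\begin{thm}[{\cite[Theorem 4.6]{ASV}}]\label{T:product}
Let $X_1,\dots,X_s$ be a partition of the variables, and let $I_i\subset k[X_i]_{(X_i)}$ be monomial ideals. Then $I=I_1R+\dots+I_sR$ satisfies
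$$j(I)=j(I_1)\cdots j(I_s).$$
\end{thm}

\begin{proof}
We may assume that $s=2$ and that both ideals are proper. Let $\nu(u)$ be the largest $t$ with $u\in I^t$, and define $\nu_i$ in the same way from $I_i$. A monomial lies in $I^t=\sum_aI_1^aI_2^{t-a}R$ if and only if it lies in one of the summands. Thus, for monomials $u_i$ in the variables $X_i$,
$$\nu(u_1u_2)=\nu_1(u_1)+\nu_2(u_2).$$
In particular, multiplication by a power of a variable in $X_i$ increases $\nu(u_1u_2)$ if and only if it increases $\nu_i(u_i)$. So $(u_1,u_2)\mapsto u_1u_2$ is a bijection from $\bigsqcup_aT_a(I_1)\times T_{t-a}(I_2)$ to $T_t(I)$. Hence $H_I=H_{I_1}H_{I_2}$, and \eqref{e:series} gives the result.
\end{proof}

\section{The $j$-multiplicity of monomial ideals and lattices}\label{S:lattices}

Let $I$ be generated by a nonempty set $E=\{f_1,\dots,f_q\}$ of monomials of degree $m\geq1$. For $\beta\in\N^q$ write $f^\beta=\prod f_i^{\beta_i}$ and $|\beta|=\sum\beta_i$, and put
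$$
S_t=\{f^\beta\mid|\beta|=t\},\qquad S_{\leq t}=S_0\cup\dots\cup S_t,\qquad S=\bigcup_{t\geq0}S_t.
$$
A monomial lies in $I^t$ exactly when it is divisible by an element of $S_t$. We identify the group of Laurent monomials with $\Z^n$, and let $L=\{s'/s\mid s,s'\in S\}$ be the subgroup generated by $E$.

Grade the algebra $k[E]$ by giving each $f_i$ degree one, so that $S_t$ is a basis in degree $t$. Its fraction field is generated by a basis of $L$, so its dimension is the rank $r$ of $L$. Its Hilbert-Samuel multiplicity is therefore the positive integer
\begin{equation}\label{e:S}
e(k[E])=\lim_{t\to\infty}\frac{r!}{t^r}\,|S_{\leq t}|.
\end{equation}
To compare \eqref{e:T} with \eqref{e:S} we need one finiteness statement, a variant of Dickson's lemma.

\begin{lem}\label{L:finite}
There is a finite set $U$ of monomials such that $T_t\subset US_t$ for all $t$.
\end{lem}

\begin{proof}
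Let $U$ consist of all monomials $v$ such that $vf^\beta\in T_{|\beta|}$ for some $\beta\in\N^q$. Then $T_t\subset US_t$. Suppose $U$ contains infinitely many distinct monomials $v_1,v_2,\dots$, with corresponding vectors $\beta(1),\beta(2),\dots$. Every sequence in $\N$ has a nondecreasing subsequence. Applying this to one exponent at a time, we may assume that $v_1$ divides $v_i$ and $\beta(i)-\beta(1)\in\N^q$ for all $i$. Since $v_1f^{\beta(1)}\in T_{|\beta(1)|}$ and $\deg(v_i/v_1)\to\infty$, we have $v_if^{\beta(1)}\in I^{|\beta(1)|+1}$ for large $i$. Multiplying by $f^{\beta(i)-\beta(1)}$ gives $v_if^{\beta(i)}\in I^{|\beta(i)|+1}$, a contradiction.
\end{proof}

\begin{thm}\label{T:index}
If $\Z^n/L$ is infinite, then $j(I)=0$. If it has finite order $d$, then
$$j(I)=d\cdot e(k[E]).$$
\end{thm}

\begin{proof}
Take $U$ as in Lemma~\ref{L:finite}. If $\Z^n/L$ is infinite, then $r<n$ and $|T_{\leq t}|\leq|U|\,|S_{\leq t}|=O(t^r)$, so $j(I)=0$.

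Now let $\Z^n/L$ have order $d$, so that $r=n$. Each $x_i^d$ lies in $L$, so every coset of $L$ contains a monomial of $R$. Choose one of least degree in each coset, and let $B$ be the set of these $d$ monomials. For $b\in B$ and $s\in S$, the coset of $bs$ determines $b$. Hence $|BS_{\leq t}|=d\,|S_{\leq t}|$.

\emph{Upper bound.} Each $v\in U$ has the form $bs'/s$ with $b\in B$ and $s,s'\in S$. Let $g$ be the product of these finitely many denominators. Then $gU\subset BS_{\leq h}$ for some $h$, and so for all $t$
\begin{equation}\label{e:upper}
g\,T_{\leq t}\subset BS_{\leq t+h}.
\end{equation}

\emph{Lower bound.} In the same way, let $w\in S$ be a common denominator for $x_1^d,\dots,x_n^d\in L$, say $w\in S_a$. Each $x_i^dw$ lies in $S$ and has greater degree than $w$, so it lies in $I^{a+1}$. We claim that for all $t$
\begin{equation}\label{e:lower}
w\,BS_t\subset T_{t+a}.
\end{equation}
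Let $u=wbs$ with $b\in B$ and $s\in S_t$. Then $u\in I^{t+a}$, and $x_i^du\in I^{t+a+1}$ for every $i$. If $u$ were in $I^{t+a+1}$, we could write $u=b's'$ with $b'$ a monomial and $s'\in S_{t+a+1}$. Then $b'$ would lie in the coset of $b$ and have degree $\deg b-m$, contrary to the choice of $b$. This proves the claim.

By \eqref{e:upper} and \eqref{e:lower}, for $t\geq a$ we have
$$
d\,|S_{\leq t-a}|\ \leq\ |T_{\leq t}|\ \leq\ d\,|S_{\leq t+h}|.
$$
Multiply by $n!/t^n$ and let $t\to\infty$. The theorem follows from \eqref{e:T} and \eqref{e:S}.
\end{proof}

\begin{ex}
Let $E=\{xy,yz,xz\}$. Then $L$ consists of the Laurent monomials of even degree, and we can take $B=\{1,x\}$. From $x^2=(xy)(xz)/(yz)$ and its two analogues we get $w=(xy)(yz)(xz)$. As $k[E]$ is a polynomial ring, $j(I)=2$.
\end{ex}

\section{The $j$-multiplicity of edge ideals and edge subrings}\label{S:edge}

Let $G$ be an \emph{$m$-uniform hypergraph} on the nodes $x_1,\dots,x_n$, that is, a collection of $m$-element sets of nodes, called edges. Multiplying together the nodes of each edge gives a set $E$ of monomials of degree $m$. It generates the \emph{edge ideal} $I(G)\subset R$ and the \emph{edge subring} $k[G]=k[E]$.

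Call two edges of the same connected component \emph{adjacent} if they share exactly $m-1$ nodes. A component is \emph{properly connected} if any two of its edges are joined by a chain of edges in which consecutive ones are adjacent. \emph{Pivot equivalence} is the equivalence relation on the nodes generated by the pairs $x,y$ for which there are adjacent edges $A\cup\{x\}$ and $A\cup\{y\}$.

\begin{thm}[{\cite[Theorems 7.2 and 7.5]{ASV}}]\label{T:main}
Suppose the $m$-uniform hypergraph $G$ has $c$ connected components, each properly connected, and that $j(I(G))\neq0$. Then
$$j(I(G))=m^c\,e(k[G]).$$
\end{thm}

\begin{proof}
By Theorem~\ref{T:index}, the group $Q=\Z^n/L$ is finite, and it suffices to show that $|Q|=m^c$. Written additively, $Q$ is the abelian group generated by the nodes, with one relation for each edge: the sum of its nodes is zero.

Subtracting the relations of adjacent edges $A\cup\{x\}$ and $A\cup\{y\}$ gives $x=y$ in $Q$. We may therefore replace each node in the presentation by its pivot equivalence class. Adjacent edges now give identical relations, and hence so do all edges of a component. The new presentation thus has at least one generator and at most one relation for each component.

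A finite abelian group cannot have a presentation with fewer relations than generators. So each component contributes exactly one generator $y$ and exactly one relation, and this relation is $my=0$. Hence $Q\simeq(\Z/m\Z)^c$.
\end{proof}

\begin{rem}
Theorem~\ref{T:index} also describes what happens without proper connectedness. Recording the degree of a Laurent monomial in each component, modulo $m$, maps $\Z^n/L$ onto $(\Z/m\Z)^c$. So $j(I(G))$ is always an integer multiple of $m^ce(k[G])$, which implies the inequality in \cite[Proposition 9.7]{ASV}. When $j(I(G))\neq0$, formula \eqref{e:main} holds if and only if this map is injective.
\end{rem}

\end{document}
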